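\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\iso}{\operatorname{iso}}

\title{The possible co-ranks of hyperbolic 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a single closed hyperbolic 3-manifold, and a single one-cusped one, whose finite covers realize every value of the first Betti number $b_1$ and the co-rank $c_1$ with $1\le c_1\le b_1$. The closed manifold has a tower of covers with $c_1=1$ and $b_1\to\infty$. We also determine all pairs $(b_1,c_1)$ for hyperbolic 3-manifolds with prescribed boundary, and for closed hyperbolic surface bundles with prescribed fiber. In particular there are homology handlebodies of every genus with co-rank one, which answers two questions of Harvey and Tweedy.
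\end{abstract}

\section{Introduction}

For a finitely generated group $G$, write $c_1(G)$ for its \emph{co-rank}, the largest $r$ such that $G$ maps onto the free group $F_r$, and write $b_1(G)=\dim H^1(G;\Q)$. Either both numbers vanish or $1\le c_1\le b_1$. The co-rank of a 3-manifold is that of its fundamental group. It is also known as the \emph{cut number}, since it counts how many disjoint two-sided surfaces can be removed without disconnecting the manifold.

It was once conjectured that $c_1\ge b_1/3$ for all 3-manifolds. Leininger and Reid \cite{LR} disproved this with closed hyperbolic genus two bundles having $(b_1,c_1)=(5,1)$, and with manifolds with toroidal boundary having $(b_1,c_1)=(4,1)$. The failure of the conjecture leaves the following problem.

\begin{question}
Which pairs $(b_1,c_1)$ occur in a given class of hyperbolic $3$-manifolds?
\end{question}

We give the complete answer for four classes.

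\begin{theorem}\label{main}
Let $b$ and $c$ denote integers with $1\le c\le b$.

{\rm(1)} There is a closed hyperbolic $3$-manifold $M$ which has, for every such pair, infinitely many finite covers with $b_1=b$ and $c_1=c$. It also has a tower of finite covers $\cdots\to M_2\to M_1\to M$ with $b_1(M_n)=n$ and $c_1(M_n)=1$.

{\rm(2)} There is a one-cusped hyperbolic $3$-manifold which has, for every such pair, infinitely many one-cusped finite covers with $b_1=b$ and $c_1=c$.

{\rm(3)} Let $S$ be a closed orientable surface without sphere components, possibly empty or disconnected, whose components have genera adding up to $g$. There is a hyperbolic $3$-manifold with boundary $S$, $b_1=b$ and $c_1=c$ if and only if $b\ge g$.

{\rm(4)} Let $g\ge2$. There is a hyperbolic bundle over the circle with closed fiber of genus $g$, $b_1=b$ and $c_1=c$ if and only if $b\le 2g+1$ and either $c=1$ or $c\le\min(g,b-1)$.
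\end{theorem}

Part (3) comes from a stronger result, Theorem \ref{cobordism}. The co-rank of any 3-manifold can be lowered to any smaller positive value without changing its homology cobordism class or a prescribed derived quotient of its group.

\begin{rem}
Sikora \cite{Si} and Harvey \cite{Ha} found counterexamples to the conjecture independently of \cite{LR}. Harvey's are closed and hyperbolic with $c_1=1$ and arbitrary $b_1$, and Gelbukh \cite{Ge} used them to realize all pairs by closed 3-manifolds. These constructions give no control of the commensurability class. For manifolds with boundary, Harvey and Tweedy \cite{HT} built homology handlebodies of genus $g$ with co-rank $\lceil g/2\rceil$. They asked whether this is the least possible value, and whether the co-rank is at least $2$ when $g\ge3$. By (3), both answers are no. For bundles with monodromy in the Torelli group, so that $b_1=2g+1$, the argument of \cite{LR} gives $c_1=1$ in genus two and $c_1\le g-1$ in general. Part (4) gives $c_1=1$ in every genus.

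We do not know whether the manifolds in (1) and (2) can be arithmetic, or whether the covers can be regular. We also do not treat bundles with punctured fiber.
\end{rem}

Section 2 sets up notation and collects some facts on co-rank and hyperbolicity. Section 3 gives two ways of restricting the maps from a 3-manifold group to free groups; the proof of the second is postponed to section 7. We prove parts (1) and (2) of Theorem \ref{main} in section 4, part (3) in section 5 and part (4) in section 6.

\section{Background and notation: Co-rank and hyperbolicity}

\subsection{Notation}

All 3-manifolds are compact, connected and oriented, and have no spheres in their boundary unless we say otherwise. Such a manifold is \emph{hyperbolic} if, after its boundary tori are removed, it has a complete hyperbolic metric of finite volume with totally geodesic boundary. Two 3-manifolds $M,N$ with the same boundary are \emph{homology cobordant} if $M\cup_\partial(-N)$ bounds a smooth compact oriented 4-manifold into which both include by integral homology isomorphisms. The derived series of a group $G$ is denoted by $G^{(n)}$.

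\subsection{Co-rank}

Subgroups of free groups are free, so $c_1(G)\le1$ exactly when every homomorphism from $G$ to a free group has cyclic image. In a free group, commuting is a transitive relation on non-trivial elements, and maximal cyclic subgroups are malnormal. If $r\ge2$, a non-trivial normal subgroup of $F_r$ is non-abelian, and it has finite index if it is finitely generated.

\begin{lemma}\label{carry}
If a homomorphism $A\to B$ is surjective on $H_1(\,\cdot\,;\Q)$, then $c_1(B)\le c_1(A)$.
\end{lemma}

\begin{proof}
If $B$ maps onto $F_r$, the image of $A$ is a free group which spans $H_1(F_r;\Q)$. Its rank is therefore at least $r$.
\end{proof}

Let $\iso(G)$ be the largest dimension of a subspace of $H^1(G;\Q)$ on which the cup product vanishes. Since $H^2(F_r;\Q)=0$, we have $c_1(G)\le\iso(G)$; this is the bound used in \cite{Si}.

Call an epimorphism \emph{slight} if its kernel has no non-zero homomorphism to $\Q$. This holds if the kernel is generated by elements of finite order. Compositions of slight epimorphisms are slight, and so is the restriction of one to the preimage of a subgroup.

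\begin{lemma}\label{slight}
If $G$ has a slight epimorphism onto $\Delta=F_c\times\Z^{b-c}$, where $1\le c\le b$, then $b_1(G)=b$ and $c_1(G)=\iso(G)=c$.
\end{lemma}

\begin{proof}
Use rational coefficients. By the five-term exact sequence, $H^1(\Delta)\to H^1(G)$ is bijective and $H^2(\Delta)\to H^2(G)$ is injective. Hence $b_1(G)=b$ and $\iso(G)=\iso(\Delta)$. By the K\"unneth formula, the kernel of $\bigwedge^2H^1(\Delta)\to H^2(\Delta)$ is $\bigwedge^2H^1(F_c)$. So two independent classes with zero product both lie in $H^1(F_c)$, and $\iso(\Delta)\le c$. Finally $c\le c_1(G)\le\iso(G)$.
\end{proof}

\subsection{Hyperbolicity}

A Haken manifold other than the ball is \emph{excellent} if it is irreducible and boundary-irreducible, and all its incompressible tori and annuli are boundary parallel. If it is not Seifert fibered, it is hyperbolic by Thurston's theorem \cite{Th}. We use the following result of Myers \cite[Theorem 1.1]{My}, in which boundary spheres are allowed.

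\begin{theorem}[Myers]\label{myers}
A non-empty compact proper $1$-manifold in a $3$-manifold, meeting each boundary sphere in at least two points, is homotopic relative to its boundary to one with excellent exterior.
\end{theorem}

Removing balls around the vertices, we see that any disjoint union of figure-eight graphs in a 3-manifold is homotopic to one with excellent exterior.

\begin{lemma}\label{glue}
Let $X$ be excellent. Let $Y_1,\dots,Y_m$, $m\ge1$, be irreducible and boundary-irreducible, with connected genus two boundary and no incompressible tori. If $N$ is obtained by gluing the $Y_i$ to boundary components of $X$, then $N$ is excellent and hyperbolic.
\end{lemma}

\begin{proof}
The gluing surface $F$ is incompressible, so $N$ is irreducible and boundary-irreducible. Isotope an essential torus or annulus $T$ to meet $F$ minimally. If $T$ meets $F$, then $T\cap X$ contains an incompressible annulus with an end on $F$. This is parallel into $F$, contrary to minimality. Thus $T$ lies in one piece, which is impossible. Finally $N$ is not Seifert fibered, since $F$ would be horizontal and $X$ would be an $I$-bundle.
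\end{proof}

\section{Restricting maps to free groups}

Our first tool forces chosen pairs of elements to commute in every free quotient. It rests on one example. Let $H$ be a handlebody of genus two.

\begin{lemma}\label{piece}
There is an excellent $3$-manifold $Z$ which is homology cobordant to $H$ and has $c_1(Z)=1$.
\end{lemma}

\begin{proof}
Let $P$ be a pair of pants. Form $Y$ by gluing three solid tori to $P\times I$ along the annuli of $\partial P\times I$, so that these wind $2$, $3$ and $5$ times around the solid tori. Then $\partial Y$ is connected of genus two, and $Y$ is homotopy equivalent to the presentation complex of
$$\langle x,y,z\mid x^2y^3z^5\rangle .$$
So $Y$ has the homology of $H$. By the theorem of Lyndon and Sch\"utzenberger \cite{LS}, elements of a free group satisfying $x^ly^mz^n=1$ with $l,m,n\ge2$ lie in a cyclic subgroup. Hence $c_1(Y)=1$.

The manifold $Y$ is irreducible, being a union of handlebodies along incompressible annuli. Cutting along a compressing disk for $\partial Y$ would leave one or two pieces bounded by tori, each with $b_1>0$, and $\pi_1(Y)$ would map onto $F_2$. So $Y$ is boundary-irreducible. An incompressible torus meeting the three annuli minimally cannot lie in a handlebody, so it meets $P\times I$ in annuli. The three boundary subgroups of $\pi_1(P)$ form a malnormal family, so such an annulus is parallel into $\partial P\times I$, contrary to minimality. Thus $Y$ has no incompressible tori.

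By Theorem \ref{myers} we can embed $H$ in the interior of $Y$ so that the inclusion is a homology isomorphism and the exterior $C$ is excellent. Put $V=Y\times[0,1]$, and let $Z$ be the closure of $\partial V\setminus(H\times\{0\})$. Then $Z\cong C\cup_{\partial Y}Y$, which is excellent by Lemma \ref{glue}. Since $H_*(V,H\times\{0\})=0$, duality gives $H_*(V,Z)=0$. So $V$ is a homology cobordism from $H$ to $Z$. The inclusion $Y\times\{1\}\subset Z$ is then a homology isomorphism, and $c_1(Z)=1$ by Lemma \ref{carry}.
\end{proof}

The cobordism shows that $H_1(\partial H)\to H_1(Z)$ is onto, and that the meridians of $H$ lie in its kernel.

\begin{theorem}\label{replace}
Let $M$ be a $3$-manifold, $G=\pi_1(M)$, and let $(u_1,v_1),\dots,(u_m,v_m)$ be pairs of elements of a normal subgroup $K$ of $G$. There are infinitely many hyperbolic manifolds $N$ with $\partial N=\partial M$, each with an epimorphism $\pi_1(N)\to G/K$, for which the following hold. Here $G'$ is any finite index subgroup of $G$ containing $K$, and $M'$, $N'$ are the covers given by $G'$ and $G'/K$.

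{\rm(a)} $N'$ is homology cobordant to $M'$.

{\rm(b)} If $\pi_1(N')$ maps onto $F_r$, then there is an epimorphism $G'\to F_r$ which kills $g[u_i,v_i]g^{-1}$ for all $i$ and all $g\in G$.

{\rm(c)} If all $u_i,v_i$ lie in $G^{(n)}$, then $\pi_1(N)/\pi_1(N)^{(n)}\cong G/G^{(n)}$.
\end{theorem}

\begin{proof}
Adding trivial pairs, we may take $m$ as large as we like. Choose disjoint genus two handlebodies $H_i\subset M$, with $\pi_1(H_i)$ generated by loops representing $u_i$ and $v_i$, whose exterior $X$ is excellent. Form $N$ by replacing each $H_i$ with a copy $Z_i$ of $Z$. It is hyperbolic by Lemma \ref{glue}. The surfaces $\partial Z_i$ are incompressible and pairwise non-parallel, so by Haken finiteness we obtain infinitely many $N$ as $m$ grows.

The epimorphism $\pi_1(X)\to G/K$ kills each $\pi_1(\partial H_i)$, and we extend it trivially over the $Z_i$. The preimage of $H_i$ in $M'$ consists of copies of $H_i$, and $N'$ is obtained by replacing each copy with $Z$. Let $X'$ be the exterior of these copies. Gluing copies of $V$ to $X'\times I$ proves (a), by the Mayer--Vietoris sequence.

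Let $\phi\colon\pi_1(N')\to F_r$ be onto. On each copy of $Z$ it has cyclic image, so it factors through $H_1(Z)$ and kills the meridians. Its restriction to $\pi_1(X')$ therefore descends to $G'$, and the resulting homomorphism is abelian on each lifted handlebody. It is still onto, since $\phi(\pi_1(Z))=\phi(\pi_1(\partial Z))$ for each copy. This proves (b).

For (c), let $R$ be the normal closure of the groups $\pi_1(Z_i)$ in $\pi_1(N)$. Then $\pi_1(N)/R=G/\langle\!\langle u_i,v_i\rangle\!\rangle$, so it is enough to show that $R\subset\pi_1(N)^{(n)}$. The kernel of $\pi_1(X)\to G$ is normally generated by meridians, so it maps into $[R,R]$. Each element of $\pi_1(\partial H_i)$ is the product of an element of this kernel and an element of $\pi_1(X)^{(n)}$. Moreover $\pi_1(Z_i)$ is generated by $\pi_1(\partial H_i)$ and commutators. Hence the image of $R$ in the solvable group $\pi_1(N)/\pi_1(N)^{(n)}$ is perfect, and so trivial.
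\end{proof}

\begin{rem}
Exchanging a handlebody for a homology handlebody is the familiar Lagrangian-preserving surgery. Hyperbolization within a homology cobordism class goes back to Myers \cite{My2}, and (c) is analogous to a property of infection by knots \cite{Co}. The additional point here is (b).
\end{rem}

Our second tool controls infinitely many covers of a closed manifold at once. It is proved in section 7.

\begin{theorem}\label{definite}
For every finitely presented group $\Gamma$ there are a closed hyperbolic $3$-manifold $M$ and an epimorphism $\theta\colon\pi_1(M)\to\Gamma$ such that, for every finite index subgroup $\Gamma'$ of $\Gamma$, the corresponding cover $M'$ satisfies
$$b_1(M')=b_1(\Gamma')\qquad\text{and}\qquad c_1(\Gamma')\le c_1(M')\le\iso(\Gamma').$$
\end{theorem}

\section{Examples: Covers of one manifold}

We apply Theorem \ref{definite} to a group whose finite index subgroups imitate all finitely presented groups. The idea that torsion makes this possible comes from the universal orbifold groups of Hilden, Lozano, Montesinos and Whitten \cite{HLMW}.

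\begin{lemma}\label{universal}
There are a finitely presented group $\Gamma$, generated by involutions, and an element $h\in\Gamma$ with the following property. For every finitely presented group $\Delta$, there are subgroups $\Gamma'<\Gamma$ of arbitrarily large finite index such that $\Gamma'$ has a slight epimorphism onto $\Delta$ and $h$ permutes the cosets of $\Gamma'$ transitively.
\end{lemma}

\begin{proof}
We first show that $\Delta$ is the fundamental group of arbitrarily large finite connected flag 2-complexes $X$ whose vertex degrees are bounded by an absolute constant. Choose a presentation with relators of length at most three. Let $B$ be a path with one vertex for each generator and a 3-cycle attached at each vertex. Each relator is represented by a closed edge path in $B$ which visits each vertex a bounded number of times. For large $m$, triangulate $B\times[0,m]$ by cutting its unit squares in half. Attach a disk along the $j$-th relator in $B\times\{j\}$, and triangulate it in a zigzag, with at most three triangles at each vertex. The second barycentric subdivision is the required $X$.

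Choose a spanning tree of $X$. Color its edges with $1,\dots,k$ and the other edges with $k+1,\dots,2k$, so that distinct edges of the same color are never joined by a path of length at most two. By the degree bound, greedy coloring achieves this with an absolute constant $k$. Put
$$\Gamma=\langle s_1,\dots,s_{2k}\mid s_i^2,\ (s_is_js_l)^{12}\ \text{for distinct } i,j,l\rangle,\qquad h=s_1\cdots s_k .$$

Let $s_i$ act on the vertices of $X$ by exchanging the ends of each edge of color $i$. A connected subgraph with four edges uses four colors. So each component of the subgraph formed by three given colors has at most three edges, and is a tree or the boundary of a 2-simplex. It has at most four vertices, so $(s_is_js_l)^{12}$ acts trivially, and we obtain a right action of $\Gamma$. The element $h$ acts as a product of the transpositions given by the edges of a spanning tree, each used once. It is therefore a single cycle on the vertices.

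Let $\Gamma'$ be the stabilizer of a vertex $v_0$. Starting at any vertex, a word in the $s_i$ traces an edge path, in which each letter either crosses an edge or stays put. The relators trace null-homotopic loops, by the description of the components above. This defines an epimorphism $\Gamma'\to\pi_1(X,v_0)=\Delta$. A null-homotopic edge loop can be contracted by inserting and deleting backtracks and boundaries of triangles. So the kernel is generated by the elements $ws_iw^{-1}$ with $s_i$ fixing $v_0w$, and the elements $ws_is_js_lw^{-1}$ with $s_is_js_l$ tracing a triangle from $v_0w$. All of these have finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $M$ be given by Theorem \ref{definite} for this group $\Gamma$. Take $\Delta=F_c\times\Z^{b-c}$ in Lemma \ref{universal}. By Lemma \ref{slight}, the resulting covers of $M$ have $b_1=b$ and $c_1=c$.

For the tower, apply Lemma \ref{universal} with $\Delta=\Z\times\Gamma$. This gives a finite index subgroup $\Gamma^*$ and a slight epimorphism $\Gamma^*\to\Z\times\Gamma$. We construct nested finite index subgroups $\Gamma_n$ with slight epimorphisms $\Gamma_n\to\Z^n\times\Gamma$, starting with $\Gamma_0=\Gamma$. Given $\Gamma_n$, let $\Gamma_{n+1}$ be the preimage of $\Z^n\times\Gamma^*$, and use the composition
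$$\Gamma_{n+1}\to\Z^n\times\Gamma^*\to\Z^{n+1}\times\Gamma .$$
Since $\Gamma$ is generated by involutions, the projection $\Gamma_n\to\Z^n$ is also slight. So the cover $M_n$ corresponding to $\Gamma_n$ has $b_1=n$ and $c_1=1$ for all $n\ge1$.
\end{proof}

\begin{rem}
By Agol's theorem \cite{Ag}, every closed hyperbolic 3-manifold has finite covers of arbitrarily large co-rank. The tower shows that growth of $b_1$ along a sequence of covers need not produce them.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $\Gamma_+=(\Gamma\times\langle t\rangle)*\langle s\mid s^2\rangle$, where $t$ has infinite order. We claim that $\Gamma_+$ has subgroups of arbitrarily large finite index which map slightly onto $F_c\times\Z^{b-c}$, and whose cosets are permuted transitively by $ht$.

If $c<b$, killing $s$ gives a slight epimorphism onto $\Gamma\times\langle t\rangle$. Take the preimage of $\Gamma'\times\langle t\rangle$, where $\Gamma'$ is given by Lemma \ref{universal} for $F_c\times\Z^{b-c-1}$. If $c=b$, killing $\Gamma$ gives a slight epimorphism onto $\langle t\rangle*\langle s\rangle$. Let this group act on a large finite set, with $t$ a single cycle and $s$ a product of $b-1$ disjoint transpositions. A point stabilizer is a free product of $F_b$ and groups of order two, and we take its preimage. This proves the claim.

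Let $M$ and $\theta$ be given by Theorem \ref{definite} for $\Gamma_+$, and let $J\subset M$ be a knot with $\theta(J)=ht$. Let $E$ be its exterior, $G=\pi_1(E)$, and let $K$ be the normal closure of a meridian $\mu$. Apply Theorem \ref{replace} to $E$ and the pairs $(\mu,x\mu x^{-1})$, where $x$ runs over a finite generating set of $G$. This gives a one-cusped hyperbolic manifold $N$.

A subgroup as in the claim determines covers $M'$, $E'$ and $N'$, and $b_1(M')=b$, $c_1(M')=c$ by Lemma \ref{slight}. Put $G'=\pi_1(E')$. The preimage of $J$ in $M'$ is connected, so $N'$ has one cusp. This preimage is non-zero in $H_1(M';\Q)$, as the exponent sum of $t$ shows. Hence $b_1(N')=b_1(E')=b_1(M')=b$. Also $c_1(N')\ge c$, since $\pi_1(N')$ maps onto $G'/K=\pi_1(M')$.

Suppose that $\pi_1(N')$ maps onto $F_r$ with $r\ge2$, and let $\phi\colon G'\to F_r$ be the epimorphism from Theorem \ref{replace}(b). The elements $\mu_g=g\mu g^{-1}$, $g\in G$, are all conjugate in $G'$, because the preimage of $J$ is connected. If $\phi(\mu)\ne1$, then every $\phi(\mu_g)$ is non-trivial, and it commutes with $\phi(\mu_{gx})$ for each generator $x$. By transitivity they all commute. Then $\phi(K)$ is a non-trivial abelian normal subgroup of $F_r$, which is impossible. So $\phi$ factors through $\pi_1(M')$, and $r\le c$.
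\end{proof}

\section{Examples: Bounded 3-manifolds}

The next theorem holds with any boundary, including the empty one.

\begin{theorem}\label{cobordism}
Let $M$ be a $3$-manifold with fundamental group $G$, let $1\le c\le c_1(M)$, and let $n\ge1$. There are infinitely many hyperbolic manifolds $N$, homology cobordant to $M$, such that
$$c_1(N)=c\qquad\text{and}\qquad\pi_1(N)/\pi_1(N)^{(n)}\cong G/G^{(n)} .$$
\end{theorem}

\begin{proof}
Choose an epimorphism $G\to F_c$. Its kernel $K$ is normally generated by finitely many elements $k_j$. Let $x_i$ be finitely many generators of $G$, and let $\Omega\subset K$ consist of all the $k_j$ and $x_ik_jx_i^{-1}$. Choose non-commuting words $w,w'\in F_2^{(n)}$. Apply Theorem \ref{replace} to the pairs
$$\bigl(w(y,z),\,w'(y,z)\bigr),\qquad y,z\in\Omega,$$
which lie in $K\cap G^{(n)}$. The resulting $N$ have $c_1(N)\ge c$, and it remains to prove the reverse inequality.

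Suppose that $\pi_1(N)$ maps onto $F_r$ with $r\ge2$, and let $\phi\colon G\to F_r$ be the epimorphism from Theorem \ref{replace}(b). Two non-commuting elements of $F_r$ freely generate a free group, so the values of $w$ and $w'$ on them do not commute. Hence the elements of $\phi(\Omega)$ commute with each other. If $\phi(k_j)\ne1$, malnormality puts every $\phi(x_i)$ in the maximal cyclic subgroup containing $\phi(k_j)$, contrary to $r\ge2$. So $\phi$ kills $K$, and $r\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Half of the rational first homology of the boundary survives in a 3-manifold, so $b\ge g$ is necessary. If $b\ge g$, let $M$ be the connected sum of handlebodies bounded by the components of $S$ and $b-g$ copies of $S^1\times S^2$. Then $\pi_1(M)=F_b$, and Theorem \ref{cobordism} applies.
\end{proof}

\begin{corollary}
For all $1\le c\le g$ there are infinitely many hyperbolic homology handlebodies of genus $g$ and co-rank $c$.
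\end{corollary}

\begin{proof}
Apply Theorem \ref{cobordism} to the handlebody of genus $g$.
\end{proof}

\begin{rem}
The obstructions in \cite{Ha} and \cite{HT} are read from the homology of free abelian covers. Taking $\pi_1(M)=F_b$ and $c=1$ gives manifolds of co-rank one with the same $n$-th derived quotient as $F_b$. Thus no fixed derived quotient detects co-rank one.
\end{rem}

\section{Examples: Surface bundles}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and put $\pi=\pi_1(\Sigma)$. Automorphisms of $\Sigma$ preserve the orientation and fix the base point. The mapping torus $M_f$ has group $\pi\rtimes\langle t\rangle$, with $t$ acting by $f$. Its first Betti number is one more than the dimension of the subspace of $H^1(\Sigma;\Q)$ fixed by $f$. It is hyperbolic if $f$ is pseudo-Anosov \cite{Th}.

\subsection{Double covers}

For a character $\chi\colon\pi\to\{\pm1\}$, let $V_\chi=H^1(\pi;\Q_\chi)$. The cup product is a symplectic form $\langle\ ,\ \rangle$ on $V_\chi$. If $\chi\circ f=\chi$, then $f$ induces a symplectic automorphism $f^*$ of $V_\chi$. For non-trivial $\chi$ this is the Prym representation of the associated double cover \cite{Lo}.

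A separating curve $\gamma$ has $\chi(\gamma)=1$. Evaluation on $\gamma$ is then a linear form on $V_\chi$, defined up to sign, which we write as $\langle\,\cdot\,,v_\gamma\rangle$. The Dehn twist $T_\gamma$ preserves $\chi$. With suitable sign conventions, $T_\gamma^n$ acts on $V_\chi$ by the transvection $u\mapsto u+n\langle u,v_\gamma\rangle v_\gamma$.

\begin{lemma}\label{eigen}
Let $\phi\colon\pi_1(M_f)\to F_r$ be onto, with $r\ge2$. Let $\tilde\chi$ be the pull-back of a non-trivial character $F_r\to\{\pm1\}$, and let $\chi=\tilde\chi|_\pi$. Then $\chi\circ f=\chi$, and $\tilde\chi(t)$ is an eigenvalue of $f^*$ on $V_\chi$.
\end{lemma}

\begin{proof}
The first cohomology of $F_r$ with coefficients in the given character has dimension $r-1$, and it injects into $H^1(\pi_1(M_f);\Q_{\tilde\chi})$. Restriction from this group to $V_\chi$ has kernel $H^1(\langle t\rangle;H^0(\pi;\Q_\chi))$, which vanishes because $\tilde\chi$ is non-trivial. The image lies in the $\tilde\chi(t)$-eigenspace of $f^*$.
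\end{proof}

For a non-separating simple closed curve $\alpha$, let $\mathcal C_\alpha$ be the set of boundaries of regular neighborhoods of $\alpha\cup\beta$, where $\beta$ is any simple closed curve crossing $\alpha$ once. These are separating curves, represented by the commutators $[\alpha,\beta]$.

\begin{lemma}\label{span}
If $\chi(\alpha)=-1$, the vectors $v_\gamma$ with $\gamma\in\mathcal C_\alpha$ span $V_\chi$.
\end{lemma}

\begin{proof}
Move the base point to $\alpha$, and let $u$ be a cocycle which vanishes on all these curves. After adding a coboundary, $u(\alpha)=0$. The cocycle identity then gives $u([\alpha,\beta])=-2u(\beta)$. So $u$ vanishes on every simple loop $\beta$ which crosses $\alpha$ once, at the base point. Extend $\alpha=\alpha_1$ to standard generators $\alpha_i,\beta_i$ of $\pi$. Then $\beta_1$ is such a loop, and for each remaining generator $x$, so is one of $\beta_1x^{\pm1}$ up to homotopy. Hence $u=0$.
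\end{proof}

\begin{lemma}\label{generic}
Let $v_1,\dots,v_m$ span a symplectic vector space $V$ over $\Q$, and put $\tau_j(u)=u+\langle u,v_j\rangle v_j$. For any $A\in\mathrm{Sp}(V)$, the polynomial $\det(\tau_m^{n_m}\cdots\tau_1^{n_1}A-1)$ in $n_1,\dots,n_m$ is non-zero.
\end{lemma}

\begin{proof}
Let $B\in\mathrm{Sp}(V)$ have fixed space $U$, and suppose that $v_j\notin U^\perp$. If $\tau_jBu=u$, then $(B-1)u=-\langle Bu,v_j\rangle v_j$. The image of $B-1$ is $U^\perp$, so both sides vanish. Thus $\tau_jB$ has fixed space $U\cap v_j^\perp$. Now choose $n_1,n_2,\dots$ in turn, taking $n_j=0$ if $v_j$ is orthogonal to the current fixed space and $n_j=1$ otherwise. The final fixed space is orthogonal to every $v_j$, and so is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}(4)}

Clearly $b_1(M_f)\le2g+1$. Suppose that $\pi_1(M_f)$ maps onto $F_c$ with $c\ge2$. The image of $\pi$ is a non-trivial finitely generated normal subgroup, so it has finite index and rank at least $c$. Since $c_1(\Sigma)=g$ (see \cite[Lemma 2.1]{LR}), we get $c\le g$. Also $H^1(F_c;\Q)$ injects into the fixed subspace of $H^1(\Sigma;\Q)$, so $c\le b-1$. These restrictions are known; compare \cite{LR,Bu}.

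Conversely, let $b$ and $c$ satisfy the conditions. Put $e=c$ if $c\ge2$, and $e=0$ if $c=1$. Take standard curves $\alpha_i,\beta_i$ on $\Sigma$, and let $\psi\colon\pi\to F_e$ be the quotient by the normal closure of
$$\mathcal A=\{\alpha_1,\dots,\alpha_g,\beta_{e+1},\dots,\beta_g\}.$$
We have $0\le2g+1-b\le2g-e$, so we can choose $2g+1-b$ curves from $\mathcal A$. Let $f_0$ be the product of the twists $T_{\alpha_i}$ and $T_{\beta_i}^{-1}$ about the chosen curves. On the homology of each handle, $f_0$ acts as the identity, a transvection, or a matrix of trace $3$. Hence its fixed space has dimension $b-1$, and $-1$ is not an eigenvalue.

Let $\mathcal C$ be the union of the $\mathcal C_\alpha$ with $\alpha\in\mathcal A$, and let $\mathcal G$ be the group generated by the twists about curves in $\mathcal C$. It acts trivially on $H_1(\Sigma)$, so $b_1(M_f)=b$ for all $f\in f_0\mathcal G$. All the twisting curves lie in $\ker\psi$, so $\psi\circ f=\psi$ for these $f$. Thus $\psi$ extends to $\pi_1(M_f)$, and $c_1(M_f)\ge\max(e,1)=c$.

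Let $\mathcal X$ be the finite set of $f_0$-invariant characters $\pi\to\{\pm1\}$ which do not factor through $\psi$. Each is non-trivial on some curve of $\mathcal A$. By Lemma \ref{span}, there are $\gamma_1,\dots,\gamma_m\in\mathcal C$ whose vectors span $V_\chi$ for every $\chi\in\mathcal X$. Apply Lemma \ref{generic} with $A=\pm f_0^*$ on each $V_\chi$. A product of non-zero polynomials is non-zero at some integer point. So some $f=f_0T_{\gamma_1}^{n_1}\cdots T_{\gamma_m}^{n_m}$ satisfies
\begin{equation}\label{noeigen}
\det(f^*-1)\det(f^*+1)\ne0\quad\text{on }V_\chi,\text{ for all }\chi\in\mathcal X .
\end{equation}

We claim that $c_1(M_f)=c$ for any $f\in f_0\mathcal G$ satisfying \eqref{noeigen}. Let $\pi_1(M_f)$ map onto $F_r$ with $r\ge2$, and let $\chi$ arise from a non-trivial character of $F_r$ as in Lemma \ref{eigen}. If $\chi$ were trivial, then $\tilde\chi(t)=-1$ would be an eigenvalue of $f$ on $H^1(\Sigma;\Q)$. So $\chi$ is non-trivial, and by \eqref{noeigen} it factors through $\psi$. We obtain an injection $\mathrm{Hom}(F_r,\{\pm1\})\to\mathrm{Hom}(F_e,\{\pm1\})$. Hence $r\le e$, proving the claim.

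It remains to make $f$ pseudo-Anosov. The maps in $f_0\mathcal G$ preserve the lattice of integral classes in each $V_\chi$, $\chi\in\mathcal X$. Choose a prime dividing none of the integers in \eqref{noeigen}, and let $\mathcal G'<\mathcal G$ be the finite index subgroup acting trivially on these lattices modulo that prime. Every element of $f\mathcal G'$ satisfies \eqref{noeigen}.

The set $\mathcal C_\alpha$ is invariant under a map which is pseudo-Anosov on $\Sigma\setminus\alpha$, so $\alpha$ is the only essential curve disjoint from all its members. Taking $\alpha=\alpha_1$ and $\alpha=\alpha_2$ shows that $\mathcal C$ fills $\Sigma$. Thus the image of $\mathcal G$ in the mapping class group is infinite and irreducible, and by Ivanov's theorem \cite{Iv} it contains a pseudo-Anosov class. Passing to a power, we get a pseudo-Anosov $\eta\in\mathcal G'$. Let $\lambda^+$ and $\lambda^-$ be its attracting and repelling projective laminations. No non-trivial power of a Dehn twist fixes $\lambda^+$. So, after multiplying $f$ on the right by such a power in $\mathcal G'$ if necessary, we have $f(\lambda^+)\ne\lambda^-$. Then $f\eta^n$ is pseudo-Anosov for large $n$, by the standard argument given in the proof of \cite[Theorem 6.2]{LR}. \qed

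\begin{rem}
Malestein and Souto \cite{MS}, and independently Lubotzky and Meiri, used these representations to recognize pseudo-Anosov maps. The proof in \cite{MS} shows that, for $g\ge3$, a random element of the Torelli group has irreducible characteristic polynomial on $V_\chi$ for every non-trivial $\chi$, with probability tending to one. By Lemma \ref{eigen}, its mapping torus then has co-rank one.
\end{rem}

\section{The proof of Theorem \ref{definite}}

We take $M$ to be the boundary of a 4-manifold with fundamental group $\Gamma$, all of whose finite covers are positive definite. The examples of \cite{Ha} also bound 4-manifolds, with free abelian fundamental group, though they are analyzed there through Alexander modules. For earlier hyperbolic manifolds with controlled Betti numbers in a family of covers, see \cite{CM}.

Fix a finite presentation of $\Gamma$ with at least one relator. Let $W_0$ be a 4-ball with one 1-handle for each generator. By Theorem \ref{myers}, the relators are represented by a link $L=\bigcup L_j$ in $\partial W_0$ with hyperbolic exterior. Fix a framing of $L$. For $n\ge1$, let $W_n$ be obtained by attaching 2-handles along $L$, with every framing increased by $n$. Then $\pi_1(W_n)=\Gamma$, and $\pi_1(\partial W_n)$ maps onto it. By Thurston's Dehn surgery theorem \cite{Th}, $\partial W_n$ is hyperbolic for large $n$.

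\begin{lemma}\label{positive}
For all large $n$, every finite cover $W'$ of $W_n$ has positive definite intersection form on $H_2(W';\Q)$.
\end{lemma}

\begin{proof}
Choose disjoint graphs $R$ and $R^*$ in the interior of $W_0$, each a spine. Let $L_j^*$ be the push-off of $L_j$ given by the fixed framing. Choose singular annuli $A_j$ from $L_j$ to an edge loop in $R$, and $A_j^*$ from $L_j^*$ to an edge loop in $R^*$. In general position the $A_j$ miss $R^*$, the $A_j^*$ miss $R$, and the two families meet transversely. Let $C$ be the total number of intersection points, which does not depend on $n$. In the $j$-th 2-handle of $W_n$, the curves $L_j$ and $L_j^*$ bound disks $D_j$ and $D_j^*$ with intersection number $n$.

Index the lifts of the 2-handles to $W'$ by $a$, and denote the lifted annuli and disks accordingly. The preimage $W_0'$ of $W_0$ has the homotopy type of a graph, so $H_2(W')$ embeds in $H_2(W',W_0')$. A class $x$ is therefore determined by its coefficients $x_a$ on the 2-handles. It is represented both by $\sum x_a(D_a\cup A_a)$ and by $\sum x_a(D_a^*\cup A_a^*)$. Hence
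$$x\cdot x=n\sum_a x_a^2+\sum_{a,a'}(A_a\cdot A_{a'}^*)\,x_ax_{a'} .$$
Each lifted annulus meets the lifts of the other family in at most $C$ points. So in each row and each column of the matrix $(A_a\cdot A_{a'}^*)$, the absolute values add up to at most $C$. Using $|x_ax_{a'}|\le(x_a^2+x_{a'}^2)/2$, we get $x\cdot x\ge(n-C)\sum x_a^2$.
\end{proof}

Fix a large $n$, put $M=\partial W_n$, and let $\theta$ be induced by inclusion. Let $W'$ be the cover of $W_n$ corresponding to $\Gamma'$, so that $\partial W'=M'$. Since $\pi_1(M')$ maps onto $\Gamma'$, we have $c_1(M')\ge c_1(\Gamma')$.

By Lemma \ref{positive}, $H_2(W';\Q)\to H_2(W',M';\Q)$ is an isomorphism. So the surjection $H_1(M';\Z)\to H_1(W';\Z)$ has finite kernel. It follows that $b_1(M')=b_1(\Gamma')$, and that restriction identifies $H^1(W';\Z)$ with $H^1(M';\Z)$.

Suppose that $\pi_1(M')$ maps onto $F_r$. A basis of $F_r$ gives independent classes $y_1,\dots,y_r\in H^1(M';\Z)$, which we regard as classes on $W'$. For $i\ne j$, killing the other basis elements gives a map $M'\to S^1\vee S^1\subset T^2$ representing $(y_i,y_j)$. Both classes extend over $W'$, so this map extends to a map of pairs
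$$p\colon(W',M')\to(T^2,\,S^1\vee S^1).$$
Let $\xi\in H^2(W',M';\Q)$ be the pull-back of the generator of $H^2(T^2,S^1\vee S^1;\Z)$. The target has dimension two, so $\xi\smile\xi=0$. The Poincar\'e dual of $\xi$ thus has self-intersection zero, and Lemma \ref{positive} gives $\xi=0$. The image of $\xi$ in $H^2(W';\Q)$ is $\pm y_i\smile y_j$, so this product vanishes.

Since $H^2(\Gamma';\Q)$ injects into $H^2(W';\Q)$, the cup product of $\Gamma'$ vanishes on the span of $y_1,\dots,y_r$. Therefore $r\le\iso(\Gamma')$. \qed

\end{document}
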